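# Sharp limits on the transverse spin of guided optical fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much transverse spin a photon can carry in a uniform, lossless, isotropic waveguide. Let $g$ be the ratio of group velocity to phase velocity. It is shown analytically that (i) for any cross section and any nondispersive filling, the transverse spin per photon is at most $\hbar\sqrt{1-g^2}$, and its electric and magnetic forms are each at most $2\hbar\sqrt{|g|(1-|g|)}$ when $|g|\ge 1/2$; (ii) these limits are optimal for every $g$, backward waves included, and explicit nonmagnetic waveguides approach them; (iii) the value $\hbar\sin2\theta$ proposed earlier for rectangular waveguides is the least upper bound over the TE and TM modes of all hollow waveguides, and none of these modes attains it; (iv) the transverse spin per photon never exceeds $\hbar$ times the ratio of effective rest energy to total energy, even in plasmonic waveguides, and evanescent waves give equality; (v) the transverse spin is quantized in units that depend on the mode. An optimal limit on the nonreciprocal phase shift follows.

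## 1. Introduction

The spin of a plane light wave lies along its direction of propagation. Confined fields also carry a *transverse* spin, which Bliokh and Nori identified in surface polaritons [1]. This spin is locked to the direction of propagation and underlies chiral interfaces between light and matter [2-5]. Wang *et al.* [6] studied it in a hollow rectangular waveguide and in a planar evanescent wave. For the waveguide they proposed the quantization form $\pm n\hbar\sin2\theta$, where $\cos\theta$ is the group velocity in units of $c$, and they attributed the spin to an effective rest mass.

The transverse spin has also been calculated for silicon waveguides, slabs, fibers and wires [7-9]. It has been related to the curl of the momentum density [10] and treated by second quantization [11]. Recently, a resonator has been designed to make its spatial average large [12]. Restrictions are known for circular polarization in slow-light photonic crystals [13] and for the chirality of evanescent fields [14]. We are not aware of an optimal bound on the spin per photon that holds for all cross sections and fillings.

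The purpose of this paper is to find that bound. The inequality is derived in Section 2 from a known identity for the longitudinal energy [15]. The harder part, given in Section 5, is to prove that it cannot be improved.

We set $\varepsilon_0=\mu_0=c=1$ and use the time factor $\exp(-\mathrm i\omega t)$ with $\omega>0$. The time-averaged energy density and energy flux are

$$
w=\tfrac14(\varepsilon|\boldsymbol E|^2+\mu|\boldsymbol H|^2),\qquad \boldsymbol p=\tfrac12\operatorname{Re}(\boldsymbol E\times\boldsymbol H^*). \tag{1}
$$

The electric, magnetic and dual-symmetric spin densities are [3, 6, 16]

$$
\boldsymbol s^{\rm e}=\frac{\varepsilon}{2\omega}\operatorname{Im}(\boldsymbol E^*\times\boldsymbol E),\qquad
\boldsymbol s^{\rm m}=\frac{\mu}{2\omega}\operatorname{Im}(\boldsymbol H^*\times\boldsymbol H),\qquad
\boldsymbol s=\frac{\boldsymbol s^{\rm e}+\boldsymbol s^{\rm m}}2. \tag{2}
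$$

The waveguide formula of Ref. [6] refers to $\boldsymbol s^{\rm e}$ for TM modes and to $\boldsymbol s^{\rm m}$ for TE modes. We treat all three densities.

## 2. Transverse spin of electromagnetic waves in an arbitrary waveguide

**2.1 General considerations**

Let the waveguide lie along the $z$-axis. Its cross section $\Omega$ is either the whole plane or a Lipschitz domain with perfectly conducting walls. The real functions $\varepsilon(x,y)$ and $\mu(x,y)$ lie between two positive constants and do not depend on frequency. We write $\langle F\rangle=\int_\Omega F\,\mathrm dx\,\mathrm dy$. From now on $\nabla$ acts in the cross section, and $\operatorname{curl}\boldsymbol F=\partial_xF_y-\partial_yF_x$.

A guided mode is a solution with real $\beta$ and finite $\langle w\rangle$ of the form

$$
(\boldsymbol E,\boldsymbol H)=(\boldsymbol E_\perp+\mathrm ie\hat{\boldsymbol z},\ \boldsymbol H_\perp+\mathrm ih\hat{\boldsymbol z})\exp[\mathrm i(\beta z-\omega t)]. \tag{3}
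$$

Maxwell's equations, understood weakly at interfaces, become

$$
\omega\mu\boldsymbol H_\perp=\hat{\boldsymbol z}\times(\beta\boldsymbol E_\perp-\nabla e),\qquad
\omega\varepsilon\boldsymbol E_\perp=-\hat{\boldsymbol z}\times(\beta\boldsymbol H_\perp-\nabla h), \tag{4}
$$

$$
\operatorname{curl}\boldsymbol E_\perp=-\omega\mu h,\qquad \operatorname{curl}\boldsymbol H_\perp=\omega\varepsilon e. \tag{5}
$$

On the walls, $e$ and the tangential part of $\boldsymbol E_\perp$ vanish.

Multiply the two equations (4) by $\boldsymbol H_\perp^*$ and $\boldsymbol E_\perp^*$, respectively. Integrating by parts and using Eq. (5), one obtains

$$
\langle\mu|\boldsymbol H_\perp|^2-\varepsilon|e|^2\rangle=\langle\varepsilon|\boldsymbol E_\perp|^2-\mu|h|^2\rangle=2\beta\langle p_z\rangle/\omega. \tag{6}
$$

The electric and magnetic energies are therefore equal. In this section we normalize $\langle\varepsilon|\boldsymbol E|^2\rangle=\langle\mu|\boldsymbol H|^2\rangle=1$, so that $\langle w\rangle=1/2$.

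Let $v=\langle p_z\rangle/\langle w\rangle$ be the energy velocity, which is the group velocity on a smooth dispersion branch. Then Eq. (6) gives

$$
g\equiv\frac{\beta v}{\omega}=1-a-b,\qquad a=\langle\varepsilon|e|^2\rangle,\quad b=\langle\mu|h|^2\rangle. \tag{7}
$$

This is the identity of Loh *et al.* [15]. Backward waves have $g<0$.

Substituting Eq. (3) into Eq. (2), one has

$$
\omega\boldsymbol s^{\rm e}_\perp=\varepsilon\operatorname{Re}(e^*\boldsymbol E_\perp)\times\hat{\boldsymbol z},\qquad
\omega\boldsymbol s^{\rm m}_\perp=\mu\operatorname{Re}(h^*\boldsymbol H_\perp)\times\hat{\boldsymbol z}. \tag{8}
$$

We define the *net* and the *total* transverse spin per photon, in units of $\hbar$, by

$$
\boldsymbol\sigma=\frac{\omega\langle\boldsymbol s_\perp\rangle}{\langle w\rangle},\qquad
\Sigma=\frac{\omega\langle|\boldsymbol s_\perp|\rangle}{\langle w\rangle}\ge|\boldsymbol\sigma|, \tag{9}
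$$

and similarly $\boldsymbol\sigma^{\rm e,m}$ and $\Sigma^{\rm e,m}$. Eq. (10) of Ref. [6] uses the square root of the volume integral of $|\boldsymbol s_\perp|^2$ instead. That quantity does not have the dimension of an angular momentum, so we replace it by the integral of $|\boldsymbol s_\perp|$.

**2.2 Upper limits on the transverse spin per photon**

Applying the Cauchy-Schwarz inequality to Eq. (8), one obtains

$$
\Sigma^{\rm e}\le2\sqrt{a(1-a)},\qquad \Sigma^{\rm m}\le2\sqrt{b(1-b)}. \tag{10}
$$

Now $\Sigma\le(\Sigma^{\rm e}+\Sigma^{\rm m})/2$, the function $\sqrt{a(1-a)}$ is concave, and $(a+b)/2=(1-g)/2$. Hence *every guided mode satisfies*

$$
\boxed{\,|\boldsymbol\sigma|\le\Sigma\le\sqrt{1-g^2}\,}. \tag{11}
$$

In particular, a dual-symmetric transverse spin of $\hbar$ per photon would require $\beta=0$ or $v=0$.

By Eq. (7), $a$ and $b$ both lie between $\max(0,-g)$ and $\min(1,1-g)$. Maximizing Eq. (10) over this interval gives

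$$
|\boldsymbol\sigma^{\rm e,m}|\le\Sigma^{\rm e,m}\le F(g)=
\begin{cases}2\sqrt{|g|(1-|g|)},&|g|\ge1/2,\\[2pt] 1,&|g|\le1/2.\end{cases} \tag{12}
$$

More can be said when the smallest refractive index $n_0=\inf\sqrt{\varepsilon\mu}$ is known. At each point let $Z=\varepsilon|e|^2+\mu|h|^2$. Let $\alpha_1\ge\alpha_2\ge0$ be the eigenvalues of the real quadratic form $\varepsilon|\boldsymbol u\cdot\boldsymbol E_\perp|^2+\mu|\boldsymbol u\cdot\boldsymbol H_\perp|^2$ on transverse vectors $\boldsymbol u$. In its principal axes, $\alpha_j=\varepsilon|E_j|^2+\mu|H_j|^2$ and $2p_z=\operatorname{Re}(E_1H_2^*-E_2H_1^*)$. The Cauchy-Schwarz inequality then gives

$$
2\omega|\boldsymbol s_\perp|\le\sqrt{Z\alpha_1},\qquad
2\sqrt{\varepsilon\mu}\,|p_z|\le\sqrt{\alpha_1\alpha_2},\qquad
4w=Z+\alpha_1+\alpha_2. \tag{13}
$$

Put $X=\langle\alpha_1\rangle$ and $Y=\langle\alpha_2\rangle$. Since $\langle Z\rangle=1-g$, integration yields

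$$
\Sigma^2\le(1-g)X,\qquad XY\ge n_0^2v^2,\qquad X+Y=1+g.
$$

Solving the last two relations for the largest possible $X$, one has

$$
\Sigma^2\le\frac{1-g}{2}\left[1+g+\sqrt{(1+g)^2-4n_0^2v^2}\right]. \tag{14}
$$

This refines Eq. (11), and reduces to it as $n_0v\to0$.

## 3. Effective rest mass and transverse spin in hollow waveguides

Let $\varepsilon=\mu=1$ and let $\Omega$ be bounded. TEM modes have $e=h=0$ and carry no transverse spin. For the other modes, $k=\sqrt{\omega^2-\beta^2}>0$ is the cutoff frequency, and Eq. (4) gives

$$
k^2\boldsymbol E_\perp=-\beta\nabla e+\omega\hat{\boldsymbol z}\times\nabla h,\qquad
k^2\boldsymbol H_\perp=-\beta\nabla h-\omega\hat{\boldsymbol z}\times\nabla e. \tag{15}
$$

Here $e$ is a Dirichlet eigenfunction and $h$ a Neumann eigenfunction of $-\nabla^2$, both with eigenvalue $k^2$. Either may vanish. As in Ref. [6], the effective rest mass is $m_0=\hbar k$, and we put $\sin\theta=k/\omega$ and $\cos\theta=|\beta|/\omega$.

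Since $e=0$ on the wall, $\langle\nabla e^*\cdot(\hat{\boldsymbol z}\times\nabla h)\rangle=0$. It follows that $\langle|\boldsymbol E|^2\rangle=(\omega/k)^2\langle|e|^2+|h|^2\rangle$, so $a+b=\sin^2\theta$ and $g=\cos^2\theta$. For $\beta\neq0$ one therefore has $v^2=g$, and Eq. (14) becomes

$$
\Sigma\le\sin\theta=\frac{m_0}{\hbar\omega}. \tag{16}
$$

At $\beta=0$ this coincides with Eq. (11). Eq. (16) covers every cross section and every superposition of degenerate TE and TM modes.

To see how closely it can be approached, substitute Eq. (15) into Eq. (8):

$$
2\omega k^2\boldsymbol s_\perp=\frac\beta2\,\hat{\boldsymbol z}\times\nabla(|e|^2+|h|^2)+\omega\operatorname{Re}(e^*\nabla h-h^*\nabla e). \tag{17}
$$

Between parallel plates at $y=0$ and $y=\pi/k$, take $e=\sin ky$ and $h=\mp\cos ky$, with integrals per unit width. Eq. (17) gives $\boldsymbol\sigma=\pm\sin\theta\,\hat{\boldsymbol y}$. Thus equality holds in Eq. (16) at every $\theta$.

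For a pure TM or TE mode let $\psi=e$ or $\psi=h$, respectively. The nonvanishing one of $\Sigma^{\rm e}$ and $\Sigma^{\rm m}$ is

$$
\Sigma^{\rm e,m}=\Gamma\sin2\theta,\qquad
\Gamma=\frac{\big\langle\,\big|\nabla|\psi|^2\big|\,\big\rangle}{2k\langle|\psi|^2\rangle}. \tag{18}
$$

For example, $\Gamma=2/\pi$ for the rectangular TE$_{10}$ mode.

Because $\langle|\nabla\psi|^2\rangle=k^2\langle|\psi|^2\rangle$, one has $\Gamma\le1$. Equality would require $\psi$ to have a locally constant phase, with $|\nabla\psi|=k|\psi|$, wherever $\psi\ne0$. There $\varphi=\ln|\psi|$ would satisfy $|\nabla\varphi|=k$ and $\nabla^2\varphi=-2k^2$. This would imply

$$
0=\tfrac12\nabla^2|\nabla\varphi|^2=\sum_{j,l}(\partial_j\partial_l\varphi)^2\ge\tfrac12(\nabla^2\varphi)^2=2k^4,
$$

which is impossible. Hence $\Gamma<1$ for every cross section.

Nevertheless, even the net spin can come arbitrarily close to $\sin2\theta$. Consider the lowest TE mode of the horn $0<x<\ell$, $0<y<\delta\exp(-2x)$ as $\delta\to0$. We use the standard thin-domain argument [17].

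For functions of $x$ alone, the Neumann problem has the weight $\exp(-2x)$. Its first nonzero eigenvalue is $1+K^2$ with $K=\pi/\ell$. This eigenvalue is simple, with eigenfunction

$$
\chi=\exp(x)\,(\cos Kx-K^{-1}\sin Kx).
$$

With $y=\delta y'$, the Rayleigh quotient of the horn is $\int(|\partial_xh|^2+\delta^{-2}|\partial_{y'}h|^2)/\int|h|^2$ on a fixed domain. The trial function $\chi$ gives $k^2\le1+K^2$. The normalized real eigenfunctions therefore converge along subsequences, strongly in $L^2$ and weakly in $H^1$.

The limit is independent of $y'$, has zero mean, and has quotient at most $1+K^2$. It must be a multiple of $\chi$. Consequently $k^2\to1+K^2$ and $\delta^{-1}\partial_{y'}h\to0$ in $L^2$. Direct integration shows that $\int\chi\chi'\exp(-2x)\,\mathrm dx=\int\chi^2\exp(-2x)\,\mathrm dx$, and so

$$
\frac{|\boldsymbol\sigma^{\rm m}|}{\sin2\theta}=\frac{|\langle h\nabla h\rangle|}{k\langle h^2\rangle}\longrightarrow\frac1{\sqrt{1+\pi^2/\ell^2}}. \tag{19}
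$$

The right-hand side tends to 1 as $\ell\to\infty$. Therefore, *for $0<\theta<\pi/2$, the value $\hbar\sin2\theta$ of Ref. [6] is the least upper bound over the TE and TM modes of all hollow waveguides, and it is never attained.*

## 4. Effective rest mass and transverse spin of surface waves

Eq. (13) is algebraic and holds for any monochromatic field. Since $\alpha_1(Z+\alpha_2)\le(2w)^2$, it implies

$$
\omega^2|\boldsymbol s_\perp|^2+\varepsilon\mu\,p_z^2\le w^2. \tag{20}
$$

This local inequality can also be derived from the known decomposition of the field into two helicities [18].

In vacuum, Eq. (20) states that $\omega|\boldsymbol s_\perp|\le\rho_0$, where $\rho_0=\sqrt{w^2-p_z^2}$ is the effective rest mass density of Ref. [6]. For a TE or TM evanescent wave with decay constant $\kappa=\sqrt{\beta^2-\omega^2}$, one has $|p_z|/w=\omega/|\beta|$ and $\omega|\boldsymbol s_\perp|/w=\kappa/|\beta|$ [2, 6]. Such waves give equality at every point.

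In a lossless dispersive medium, $w$ and $\boldsymbol s$ are obtained by replacing $\varepsilon$ and $\mu$ with $\tilde\varepsilon=\partial(\omega\varepsilon)/\partial\omega$ and $\tilde\mu=\partial(\omega\mu)/\partial\omega$, while $\boldsymbol p$ is unchanged [16]. Suppose that $\tilde\varepsilon,\tilde\mu\ge1$. This holds for nonmagnetic Drude-Lorentz media, even where $\varepsilon<0$.

The same algebra then shows that the vector $(\omega|\boldsymbol s_\perp|,\,p_z)$ has length at most $w$. Integrating it over the cross section, one obtains

$$
\Sigma\le\sqrt{1-v^2}=\frac{M_0}{W},\qquad W=\langle w\rangle,\quad M_0=\sqrt{W^2-\langle p_z\rangle^2}. \tag{21}
$$

This gives a quantitative form to the proposal of Ref. [6]. In dielectric, metallic and plasmonic waveguides alike, the transverse spin is limited by the effective rest mass.

## 5. Waveguides that approach the limits

We now prove that Eqs. (10)-(12) are optimal, even for the net spin and with $\mu=1$. This requires the electric and magnetic fields to have prescribed ellipticities in one common plane containing the axis. We store the electric energy in a graded film and the magnetic energy in a tapered channel, and couple the two through a small dielectric post.

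**5.1 Variational form of the lowest mode**

Let $\mu=1$ and $\beta=1$, and let $\Omega$ be bounded and simply connected. Consider real two-component fields $\boldsymbol D$ and $\boldsymbol B$ that are square integrable together with their divergences. The normal component of $\boldsymbol B$ is required to vanish on the wall. Define

$$
\|\boldsymbol D\|^2=\Big\langle\frac{|\boldsymbol D|^2+(\nabla\!\cdot\!\boldsymbol D)^2}{\varepsilon}\Big\rangle,\qquad
\|\boldsymbol B\|^2=\langle|\boldsymbol B|^2+(\nabla\!\cdot\!\boldsymbol B)^2\rangle,\qquad
\Lambda=\langle D_xB_y-D_yB_x\rangle. \tag{22}
$$

Up to a constant factor, $\Lambda$ is the Minkowski momentum of a mode [19].

The bilinear form $\Lambda$ is compact. To see this, write $\boldsymbol B=\nabla\varphi+\hat{\boldsymbol z}\times\nabla\xi$, where $\varphi$ solves the Neumann problem $\nabla^2\varphi=\nabla\!\cdot\!\boldsymbol B$ and $\xi$ vanishes on the wall. Then

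$$
\Lambda=\langle(\boldsymbol D\times\nabla\varphi)_z\rangle-\langle\xi\,\nabla\!\cdot\!\boldsymbol D\rangle.
$$

By Rellich's theorem, both $\nabla\varphi$ and $\xi$ depend compactly on $\boldsymbol B$ in $L^2$. Hence $\Lambda$ attains its maximum $\Lambda_0>0$ on the set $\|\boldsymbol D\|=\|\boldsymbol B\|=1$.

For a maximizer, put

$$
\omega=1/\Lambda_0,\qquad \boldsymbol E_\perp=\boldsymbol D/\varepsilon,\qquad e=\nabla\!\cdot\!\boldsymbol D/\varepsilon,\qquad \boldsymbol H_\perp=\boldsymbol B,\qquad h=\nabla\!\cdot\!\boldsymbol B.
$$

The Euler-Lagrange equations are

$$
\nabla e=\boldsymbol E_\perp+\omega\hat{\boldsymbol z}\times\boldsymbol B,\qquad
\nabla h=\boldsymbol H_\perp-\omega\hat{\boldsymbol z}\times\boldsymbol D,\qquad e|_{\partial\Omega}=0. \tag{23}
$$

These are Eq. (4), and their curls are Eq. (5). The first one also shows that the tangential part of $\boldsymbol E_\perp$ vanishes on the wall. Conversely, every real mode solves Eq. (23) with its own frequency.

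A maximizer is therefore an exact, normalized mode, and it has the lowest frequency at $\beta=1$. For this mode,

$$
a=\Big\langle\frac{(\nabla\!\cdot\!\boldsymbol D)^2}{\varepsilon}\Big\rangle,\quad
\sigma^{\rm e}_y=-2\Big\langle\frac{D_x\nabla\!\cdot\!\boldsymbol D}{\varepsilon}\Big\rangle,\quad
b=\langle(\nabla\!\cdot\!\boldsymbol B)^2\rangle,\quad
\sigma^{\rm m}_y=-2\langle B_x\nabla\!\cdot\!\boldsymbol B\rangle. \tag{24}
$$

**5.2 The structure**

Choose any $a_0,b_0\in(0,1)$ and $\ell\ge1$. Put $\lambda=\sqrt{a_0/(1-a_0)}$ and $\nu=\sqrt{b_0/(1-b_0)}$, and define

$$
f(x)=\exp[(\lambda-\lambda^{-1})x],\qquad
d(x)=\begin{cases}\exp[(\nu-\nu^{-1})x],&x\le0,\\ 1+\ell x,&x\ge0.\end{cases} \tag{25}
$$

Let $\eta>0$ be small and let $\delta=\eta^4$. The cross section is the region $|x|<\ell$, $0<y<\eta^3d(x)$, filled with

$$
\varepsilon=\begin{cases}
f(x)/\delta&\text{in the film: }-\ell<x<0,\ \ \delta<y<2\delta,\\
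\eta^{-2}&\text{in the post: }0<x<\delta,\ \ y>\delta,\\
\eta^{5}&\text{in the background.}
\end{cases} \tag{26}
$$

Multiplying $\varepsilon$ by $\eta^{-5}$ turns the background into vacuum and makes $\varepsilon\ge1$ everywhere. This rescales $\omega$ and leaves $g$ and the spins unchanged.

We take $\eta$ so small that $3\delta<\eta^3\min d$. The constants in the estimates below depend only on $\ell$, $\lambda$ and $\nu$.

We shall need two one-dimensional energies:

$$
N_f[Q]=\int_{-\ell}^0\frac{Q^2+Q'^2}{f}\,\mathrm dx,\qquad
N_d[\Phi]=\int_{-\ell}^{\ell}\frac{\Phi^2+\Phi'^2}{d}\,\mathrm dx,\qquad \Phi(\pm\ell)=0. \tag{27}
$$

Let $Q_*$ and $\Phi_*$ minimize them subject to $Q(0)=1$ and $\Phi(0)=1$, with minimum values $R_f$ and $R_d$. Each minimizer is orthogonal to the functions that vanish at $x=0$. Hence

$$
N_f[Q]=R_fQ(0)^2+N_f[Q-Q(0)Q_*],\qquad
N_d[\Phi]=R_d\Phi(0)^2+N_d[\Phi-\Phi(0)\Phi_*]. \tag{28}
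$$

**5.3 Reduction to one dimension**

Let $\|\boldsymbol D\|,\|\boldsymbol B\|\le1$. We may assume that $\boldsymbol D$ is smooth up to the wall and that $\boldsymbol B$ is smooth with compact support. Such fields are dense in the two spaces [20], and Eqs. (30) and (33) below extend by continuity.

Let $\zeta(y)$ be the continuous, piecewise linear function that equals 1 on $[\delta,2\delta]$ and vanishes outside $(0,3\delta)$. Define

$$
q=\int_\delta^{2\delta}\!D_x\,\mathrm dy,\qquad
r=\int_\delta^{2\delta}\!\nabla\!\cdot\!\boldsymbol D\,\mathrm dy,\qquad
Q=\int\zeta D_x\,\mathrm dy,\qquad
\Phi=\int B_x\,\mathrm dy, \tag{29}
$$

where the first three are used for $x<0$ only. Then

$$
Q'=\int(\zeta\,\nabla\!\cdot\!\boldsymbol D+\zeta'D_y)\,\mathrm dy,\qquad
\Phi'=\int\nabla\!\cdot\!\boldsymbol B\,\mathrm dy,\qquad \Phi(\pm\ell)=0.
$$

Put $I(x)^2=\int\varepsilon^{-1}[|\boldsymbol D|^2+(\nabla\!\cdot\!\boldsymbol D)^2]\,\mathrm dy$, so that $\int I^2\,\mathrm dx\le1$. On any vertical segment, the integral of $D_x$, $D_y$ or $\nabla\!\cdot\!\boldsymbol D$ is at most $(\int\varepsilon\,\mathrm dy)^{1/2}I(x)$ in modulus.

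The integral $\int\varepsilon\,\mathrm dy$ equals $f(x)$ across the film. It is $O(\eta)$ across the post and $O(\eta^8)$ across the background. Moreover, the mean of $D_y$ over a background segment of length $\delta$ is at most $(\eta^5/\delta)^{1/2}I=\eta^{1/2}I$ in modulus. These facts and the Cauchy-Schwarz inequality give

$$
\|Q-q\|_{L^2}+\|Q'-r\|_{L^2}=O(\eta^{1/2}),\qquad
\int_{-\ell}^0\frac{q^2+r^2}{f}\,\mathrm dx\le1,\qquad
N_d[\Phi]\le\eta^3. \tag{30}
$$

Next, define on the whole cross section

$$
U=\frac1\delta\int_0^\delta\!\mathrm dy_0\int_{y_0}^y\!D_x\,\mathrm dy',\qquad
V=\frac1\delta\int_0^\delta\!\mathrm dy_0\Big[D_y(x,y_0)+\int_{y_0}^y\!\nabla\!\cdot\!\boldsymbol D\,\mathrm dy'\Big]. \tag{31}
$$

Differentiation gives $D_x=\partial_yU$ and $D_y=V-\partial_xU$. Therefore

$$
\Lambda=\langle\nabla U\cdot\boldsymbol B-VB_x\rangle=-\langle U\,\nabla\!\cdot\!\boldsymbol B+VB_x\rangle. \tag{32}
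$$

Let $(U_0,V_0)=(q,r)$ for $x<0$ and $(U_0,V_0)=(0,0)$ for $x>0$. By the estimates on vertical segments, $|U-U_0|+|V-V_0|$ is $O(I)$ in the layer $x<0$, $y<2\delta$. Everywhere else it is $O(\eta^{1/2}I)$.

The layer has thickness $2\eta^4$ and the cross section has thickness $O(\eta^3)$. Hence $U-U_0$ and $V-V_0$ are $O(\eta^2)$ in $L^2(\Omega)$, and

$$
\Lambda=-\int_{-\ell}^0(q\Phi'+r\Phi)\,\mathrm dx+O(\eta^2).
$$

By Eq. (30), replacing $(q,r)$ with $(Q,Q')$ changes this integral by $O(\eta^{1/2}\eta^{3/2})$. The integrand then becomes $(Q\Phi)'$, so that

$$
\Lambda=-Q(0)\Phi(0)+O(\eta^2), \tag{33}
$$

uniformly for $\|\boldsymbol D\|,\|\boldsymbol B\|\le1$.

**5.4 Spin of the lowest mode**

We first estimate $\Lambda_0$ from below with trial fields. Take

$$
\boldsymbol B=\frac{\Phi_*}{\eta^3d}\Big(1,\ \frac{y\,d'}{d}\Big).
$$

Its normal component vanishes on the walls, and $\nabla\!\cdot\!\boldsymbol B=\Phi_*'/(\eta^3d)$. Hence $\Phi=\Phi_*$ and $\|\boldsymbol B\|^2=\eta^{-3}[R_d+O(\eta^6)]$.

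For the electric field, take $\boldsymbol D=(Q_*/\delta,\,0)$ in the film and $\boldsymbol D=0$ in the background. In the post, take

$$
\boldsymbol D=(\partial_y\Theta,\,-\partial_x\Theta),\qquad \Theta=(1-x/\delta)\min\{1,\ y/\delta-1\}.
$$

The normal component of $\boldsymbol D$ is continuous across every interface. In the post, $\nabla\!\cdot\!\boldsymbol D=0$ and $\int|\boldsymbol D|^2\,\mathrm dx\,\mathrm dy=O(\eta^3/\delta)=O(\eta^{-1})$. Hence $Q=Q_*$ and $\|\boldsymbol D\|^2=R_f+O(\eta)$.

Normalizing both fields and reversing the sign of one of them, one obtains from Eq. (33)

$$
\Lambda_0\ge\eta^{3/2}\big[(R_fR_d)^{-1/2}-O(\eta^{1/2})\big]. \tag{34}
$$

Now consider a maximizer. Eqs. (28) and (30) give $R_fQ(0)^2\le1+O(\eta^{1/2})$ and $R_d\Phi(0)^2\le\eta^3$. Eqs. (33) and (34) force both inequalities to become equalities as $\eta\to0$. In particular $Q(0)\ne0$ for small $\eta$. The mode is then nondegenerate, because a two-dimensional eigenspace would contain a mode with $Q(0)=0$.

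Fix the overall sign by $Q(0)>0$. Eq. (28) now shows that

$$
Q\to Q_*/\sqrt{R_f},\qquad \eta^{-3/2}\Phi\to-\Phi_*/\sqrt{R_d}\qquad\text{in }H^1.
$$

By Eq. (30), $(q,r)\to(Q_*,Q_*')/\sqrt{R_f}$ in $L^2$, and so $\int(q^2+r^2)f^{-1}\mathrm dx\to1$.

This last integral is the squared norm of an orthogonal projection of the unit vector $\varepsilon^{-1/2}(D_x,D_y,\nabla\!\cdot\!\boldsymbol D)$ in $L^2(\Omega)^3$. The projection equals $(q,0,r)/(\delta\sqrt\varepsilon)$ in the film and zero elsewhere. The remainder therefore tends to zero in norm. In the same way, $(B_x,B_y,\nabla\!\cdot\!\boldsymbol B)$ differs from its projection $(\Phi,0,\Phi')/(\eta^3d)$ by a remainder that tends to zero.

Thus $\sigma_x^{\rm e}$ and $\sigma_x^{\rm m}$ tend to zero, and Eq. (24) gives

$$
\begin{aligned}
a&\to\frac1{R_f}\int_{-\ell}^0\frac{Q_*'^2}{f}\,\mathrm dx,&\qquad
\sigma_y^{\rm e}&\to-\frac2{R_f}\int_{-\ell}^0\frac{Q_*Q_*'}{f}\,\mathrm dx,\\
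b&\to\frac1{R_d}\int_{-\ell}^{\ell}\frac{\Phi_*'^2}{d}\,\mathrm dx,&\qquad
\sigma_y^{\rm m}&\to-\frac2{R_d}\int_{-\ell}^{\ell}\frac{\Phi_*\Phi_*'}{d}\,\mathrm dx.
\end{aligned} \tag{35}
$$

It remains to let $\ell\to\infty$. For $x<0$, the minimizers satisfy $(Q_*'/f)'=Q_*/f$ with $Q_*'(-\ell)=0$, and $(\Phi_*'/d)'=\Phi_*/d$ with $\Phi_*(-\ell)=0$. Therefore

$$
Q_*\propto\exp(\lambda x)+\lambda^2\exp[-(\lambda+\lambda^{-1})\ell-x/\lambda],
$$

$$
\Phi_*\propto\exp(\nu x)-\exp[-(\nu+\nu^{-1})\ell-x/\nu].
$$

The second terms have energies $O(\exp[-(\lambda+\lambda^{-1})\ell])$ and $O(\exp[-(\nu+\nu^{-1})\ell])$. The energies of the first terms tend to $\lambda$ and $\nu$.

On $x>0$, the energy of $\Phi_*$ is at most that of $\max(1-x,0)$. This does not exceed $2\ell^{-1}\ln(1+\ell)$, which tends to zero.

Only the first terms thus survive in Eq. (35). They give $a\to\lambda^2/(1+\lambda^2)$ and $\sigma_y^{\rm e}\to-2\lambda/(1+\lambda^2)$, and the same expressions with $\nu$ for $b$ and $\sigma_y^{\rm m}$. In other words, letting first $\eta\to0$ and then $\ell\to\infty$,

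$$
\boxed{\,g\to1-a_0-b_0,\qquad
\boldsymbol\sigma^{\rm e}\to-2\sqrt{a_0(1-a_0)}\,\hat{\boldsymbol y},\qquad
\boldsymbol\sigma^{\rm m}\to-2\sqrt{b_0(1-b_0)}\,\hat{\boldsymbol y}\,}. \tag{36}
$$

Both limits in Eq. (10) are approached simultaneously, and the two spins are parallel.

Given any $g_0\in(-1,1)$, the choice $a_0=b_0=(1-g_0)/2$ yields $g\to g_0$ and $|\boldsymbol\sigma|\to\sqrt{1-g_0^2}$. Letting $a_0$ or $b_0$ approach the maximizing value used in Eq. (12), with $a_0+b_0=1-g_0$, yields $F(g_0)$ for the electric or the magnetic spin. Therefore, *neither Eq. (11) nor Eq. (12) can be replaced by a continuous bound that is smaller at any value of $g$, even for the net spin of nonmagnetic waveguides.*

## 6. Transverse spin in terms of spin matrices

Consider a closed waveguide with periodic boundary conditions along $z$, and expand the field in normalized modes. Integrate the normally ordered spin density over the volume and average over time. Only terms that annihilate and create photons with the same $\beta$ and $\omega$ remain.

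On each such set of degenerate modes, the component of $\boldsymbol\sigma$ along a transverse unit vector $\boldsymbol u$ is the expectation value of a Hermitian matrix. Choosing its eigenvectors as the basis modes, one has

$$
\hat S_{\boldsymbol u}=\hbar\sum_j\sigma_j\hat N_j,\qquad |\sigma_j|\le\sqrt{1-g_j^2}, \tag{37}
$$

where $\hat N_j$ is the number operator of mode $j$. The bound applies because each eigenvector is itself a guided mode. In a hollow waveguide, Eq. (16) improves it to $|\sigma_j|\le m_{0j}/\hbar\omega_j$.

The time-averaged transverse spin is thus quantized, but its quantum depends on the mode. Indeed, Eq. (19) shows that at fixed $\theta$ the values of $|\boldsymbol\sigma^{\rm m}|$ for hollow waveguides are dense in $(0,\sin2\theta)$.

The circular waveguide provides an exact example. Its TE$_{01}$ mode has $h_0\propto J_0(k\sqrt{x^2+y^2})$, which we normalize by $\langle h_0^2\rangle=1$. Since $\nabla h_0=0$ on the wall, the functions $e_j=\sqrt2\,\partial_jh_0/k$ with $j=x,y$ are orthonormal Dirichlet eigenfunctions. They are the two degenerate TM$_{11}$ modes.

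Take $e=c_1e_x+c_2e_y$ and $h=\mathrm ic_3h_0$ with $\sum|c_j|^2=1$. The first term of Eq. (17) integrates to zero, and $\langle e_j\partial_lh_0\rangle=k\delta_{jl}/\sqrt2$. The spin matrices acting on $(c_1,c_2,c_3)$ are then

$$
\hat\sigma_x=\frac{\sin\theta}{\sqrt2}\,\tau_2,\qquad
\hat\sigma_y=-\frac{\sin\theta}{\sqrt2}\,\tau_1,\qquad (\tau_j)_{lm}=-\mathrm i\epsilon_{jlm}. \tag{38}
$$

These are spin-1 matrices multiplied by the ratio $m_0/\hbar\omega$ and by $1/\sqrt2$. Along any transverse direction, a photon in this triplet has the spin eigenvalues $0$ and $\pm\hbar\sin\theta/\sqrt2$.

## 7. A potential application of the limits

Add a weak gyrotropic displacement $\mathrm i\varepsilon\boldsymbol\gamma\times\boldsymbol E$, where $\boldsymbol\gamma(x,y)$ is real and transverse, and $|\boldsymbol\gamma|\le\gamma_0$. For a nondegenerate mode, standard first-order perturbation theory [21] gives

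$$
\frac{\delta\omega}{\omega}=-\frac{\omega\langle\boldsymbol\gamma\cdot\boldsymbol s^{\rm e}\rangle}{2\langle w\rangle}.
$$

The counterpropagating mode has the opposite spin. At a fixed frequency, the two propagation constants therefore differ by at most $\gamma_0\omega\Sigma^{\rm e}/|v|$.

For a forward wave, put $n_{\rm eff}=\beta/\omega$ and $n_g=1/v$, with material dispersion neglected. To first order in $\gamma_0$, Eq. (12) gives

$$
|\Delta n_{\rm eff}|\le
\begin{cases}2\gamma_0\sqrt{n_{\rm eff}(n_g-n_{\rm eff})},&n_g\le2n_{\rm eff},\\[2pt] \gamma_0\,n_g,&n_g\ge2n_{\rm eff}.\end{cases} \tag{39}
$$

This limits the nonreciprocal phase shift for every cross section and every pattern of transverse magnetization. By Eq. (36), the structures of Section 5 approach it, in the sense that the ratio of the two sides tends to 1, with a uniform $\boldsymbol\gamma$ along $y$.

## 8. Conclusions and outlook

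For uniform, lossless, isotropic and nondispersive waveguides, the largest possible transverse spin per photon is determined by the ratio $g$ of group velocity to phase velocity. The optimal limit is $\hbar\sqrt{1-g^2}$ for the dual-symmetric spin, and $\hbar F(g)$ for the electric or the magnetic spin.

For hollow waveguides the dual-symmetric limit drops to $\hbar$ times the ratio of rest energy to total energy. The formula $\hbar\sin2\theta$ of Ref. [6] is the unattained supremum for pure TE and TM modes. The limit set by the effective rest mass also holds in dispersive and plasmonic waveguides.

Several questions remain open. The structures of Section 5 need metal walls and a diverging permittivity contrast, so they establish optimality but are not practical designs. At a fixed finite contrast, or for open dielectric waveguides, Eq. (14) is valid but we have not shown it to be optimal. Equality in Eq. (16) has been exhibited only for parallel plates. Lossy, anisotropic and periodic waveguides require a separate treatment.
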